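\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\hypersetup{urlcolor=blue,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\ox}{\otimes}
\newcommand{\y}{\mathrm{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\colim}{\operatorname{colim}}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CE{{\mathscr E}}
\def\CF{{\mathscr F}}
\def\CI{{\mathscr I}}
\def\CL{{\mathscr L}}
\def\CP{{\mathscr P}}
\def\CS{{\mathscr S}}
\def\CT{{\mathscr T}}
\def\CV{{\mathscr V}}
\def\CX{{\mathscr X}}

\begin{document}

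\title{Free cocompletion over a skew-closed category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Street proved Yoneda lemmas for categories enriched in a skew-closed category.
We strengthen his strong Yoneda lemma to a universal property of the Yoneda embedding.
Over a complete and cocomplete closed skew-monoidal base, we show that presheaves give the free cocompletion of every small enriched category exactly when the right normalization of the base has an associative tensor product which is cocontinuous in each variable.
For every other base, some category with two objects has no full embedding in any cocomplete one.
Free cocompletions exist nevertheless when the base is locally presentable and each $U\ox -$ is accessible and preserves the initial object: they consist of the presheaves with values in an explicit reflective subcategory.
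The condition on the initial object cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

\noindent Over a complete and cocomplete symmetric monoidal closed category, the Yoneda lemma leads to the theorem that the presheaves on a small enriched category form its free cocompletion \cite[Theorem 4.51]{Kelly}.
Symmetry is not needed; see Hinich \cite{Hinich}.
Recently Arkor and McDermott \cite{AM} have constructed free cocompletions in virtual equipments, with applications to enrichment in monoidal categories and bicategories.

Skew-monoidal categories, whose constraints need not be invertible, were introduced by Szlach\'anyi \cite{Szl2012} to describe bialgebroids.
Street \cite{Street} defined their closed counterparts, together with enriched categories, presheaves and weighted colimits over them.
His strong Yoneda lemma $\hat{\CA}(\y K,P)\cong PK$ computes the colimits whose weights are representable.
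Campbell \cite{Campbell} developed a variant of skew enrichment, and Garner and Lemay \cite{GL} used the Yoneda embedding over a skew base to study cartesian differential categories.
Szlach\'anyi \cite{Szl2015} has studied monoidal structures on modules in the skew setting.
As far as we know, it has not been determined whether the Yoneda embedding over a skew base is a free cocompletion, or whether free cocompletions exist there at all.

We address both questions, using Street's definition of weighted colimit.
Theorem~\ref{universal} shows that, over any suitably complete skew-closed $\CV$, the $\CV$-functors from $\CA$ to a cocomplete $\CV$-category are equivalent to the cocontinuous ones from $\hat{\CA}$.
What can fail is the cocompleteness of $\hat{\CA}$.
For complete and cocomplete closed skew-monoidal $\CV$, Theorem~\ref{criterion} gives a necessary and sufficient condition for it, in terms of the right normalization $\CV^I$ of Lack and Street \cite{Warp}.
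When the condition fails, no other construction gives fully faithful cocompletions either.
This can happen under the hypotheses of \cite[Remark 17]{Street}, so the formula for colimits proposed there needs an extra assumption (Example~\ref{chain}).

The obstruction can be located object by object.
We single out the {\em tame} objects of $\CV^I$.
For locally presentable $\CV$ with $U\ox 0\cong 0$, Theorem~\ref{general} says that a small $\CV$-category embeds in a cocomplete one if and only if its homs are tame.
It also says that all small $\CV$-categories have free cocompletions if and only if the tame objects form a reflective subcategory, and that this holds whenever the tensor product is accessible.
The free cocompletion then consists of the presheaves with tame values.
Example~\ref{quaternions} shows that the condition $U\ox 0\cong 0$ cannot be dropped.
We do not know whether accessibility can be dropped without a large cardinal axiom (Remark~\ref{vopenka}).

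The proof of Theorem~\ref{universal} adapts the classical one in \cite{Kelly}, and our use of reflective subcategories is modelled on Day's reflection theorem \cite{Day} and its skew version \cite{Refl}.
The main step is Proposition~\ref{tamehoms}.
It uses the familiar fact that injectivity with respect to a morphism and its codiagonal gives orthogonality; the point is to obtain the codiagonal from a weighted colimit.

\section{Multimaps and enriched categories}\label{Multi}

Let $\CV$ be a locally small left skew-closed category having small limits, preserved by each functor $[U,-]$.
Our terminology is that of \cite{Street}, whose statements we number as in the arXiv version dated 1 September 2012.

We replace diagrams by equations between multimaps.
A {\em tight} multimap $(U_1,\dots,U_n)\lra Z$, for $n\geq 1$, is a morphism $U_1\lra [U_2,\dots,[U_n,Z]\dots]$.
A {\em loose} one, for $n\geq 0$, is a morphism $I\lra [U_1,\dots,[U_n,Z]\dots]$.
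By Bourke and Lack \cite{BL}, these form a closed skew multicategory with unit.
In particular, every tight multimap has an underlying loose one; there is an associative and unital substitution compatible with this; and $g(f_1,\dots,f_n)$ is tight when $g$ and $f_1$ are.
We write multimaps as expressions in variables.
An equation is one between tight multimaps when both sides are tight, and between loose multimaps otherwise.

A $\CV$-category $\CA$ thus has a tight composition $g\circ f$ and nullary identities $1_A$, given by $j:I\lra\CA(A,A)$, with
$$(h\circ g)\circ f=h\circ(g\circ f)\ ,\qquad f\circ 1=f\ ,\qquad 1\circ f=f\ .$$
Only the last equation is loose.
A $\CV$-functor has tight effects on homs preserving composition and identities; it is {\em fully faithful} when these effects are invertible.
A presheaf $P$ on $\CA$ has tight actions $x\cdot f:(PA,\CA(B,A))\lra PB$ with $(x\cdot g)\cdot f=x\cdot(g\circ f)$ and $x\cdot 1=x$.
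A presheaf morphism has tight components preserving the actions; we write $\Psh(P,Q)$ for the set of these.
For a $\CV$-functor $T:\CA\lra\CX$, the presheaf $\CX(T-,Y)$ has action $g\cdot f=g\circ Tf$.

Suppose $\CA$ is small, and let $\bu$ be a list of variables.
Consider families of multimaps $\phi_A(\bu,x)$, with $x$ in $PA$ and values in $QA$, which are either all tight (with $\bu$ nonempty) or all loose.
Call the family {\em equivariant} when
$$\phi_B(\bu,x\cdot f)=\phi_A(\bu,x)\cdot f\ .$$
The presheaf hom $\hat{\CA}(P,Q)$ has an equivariant tight evaluation $\psi(x)$.
Since each $[U,-]$ preserves the limit defining this hom, every equivariant family arises by evaluation from a unique multimap of the same kind into $\hat{\CA}(P,Q)$.
Composition in the $\CV$-category $\hat{\CA}$ is given by $(\psi'\circ\psi)(x)=\psi'(\psi(x))$.
We keep a separate copy of the representable $\y K=\CA(-,K)$ for each $K$, so that $\y:\CA\lra\hat{\CA}$ is injective on objects.
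The strong Yoneda lemma \cite[Theorem 15]{Street} says that evaluation at $1_K$ is an isomorphism $\hat{\CA}(\y K,P)\cong PK$.

A presheaf morphism $\kappa:J\lra\CX(T-,K)$ exhibits $K$ as the {\em colimit} $J\star T$ when, for each $Y$, the induced morphism $\CX(K,Y)\lra\hat{\CA}(J,\CX(T-,Y))$ is invertible.
Equivalently, each equivariant family with values in $\CX(T-,Y)$ can be written
\begin{equation}\label{colimit}
\phi_A(\bu,x)=h(\bu)\circ\kappa_A(x)
\end{equation}
for a unique multimap $h$ into $\CX(K,Y)$ of the same kind as $\phi$.
Notice that $\kappa$ is tight.
A possibly large $\CV$-category is {\em cocomplete} when it has all such colimits with $\CA$ small, and a $\CV$-functor is {\em cocontinuous} when it preserves those which exist.

A {\em 2-cell} $\theta:S\Lra T:\CA\lra\CX$ is a family of nullary multimaps $\theta_A$ into $\CX(SA,TA)$ satisfying the loose equation
\begin{equation}\label{2cell}
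Tf\circ\theta_A=\theta_B\circ Sf\ .
\end{equation}
These are the natural transformations for enrichment in the multicategory of loose multimaps, so we have a 2-category.
For left normal $\CV$ it is that of \cite[Section 9]{Street}.

A {\em free cocompletion} of a small $\CA$ is a $\CV$-functor $E:\CA\lra\CF$, with $\CF$ cocomplete, having the following property.
For each cocomplete $\CX$, composition with $E$, from cocontinuous $\CV$-functors $\CF\lra\CX$ to $\CV$-functors $\CA\lra\CX$, is fully faithful and surjective on objects.
We ask for surjectivity, rather than essential surjectivity, because an invertible 2-cell compares effects on homs only loosely.

\section{A universal property of the Yoneda embedding}\label{Univ}

\begin{theorem}\label{universal}
Suppose $\CA$ is a small $\CV$-category and $\CP$ is a full sub-$\CV$-category of $\hat{\CA}$ containing the representables.
Suppose $\CX$ is a $\CV$-category such that, for each $\CV$-functor $T:\CA\lra\CX$, the colimits $P\star T$ exist for all $P$ in $\CP$ and the presheaves $\CX(T-,Y)$ all lie in $\CP$.
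Then composition with $\y$, from cocontinuous $\CV$-functors $\CP\lra\CX$ to $\CV$-functors $\CA\lra\CX$, is fully faithful and surjective on objects.
In particular, $\y:\CA\lra\hat{\CA}$ is a free cocompletion if and only if $\hat{\CA}$ is cocomplete.
\end{theorem}
\begin{proof}
The strong Yoneda lemma gives presheaf isomorphisms $\kappa:P\lra\CP(\y-,P)$ with $\kappa(x)(f)=x\cdot f$.
They satisfy $\psi\circ\kappa(x)=\kappa(\psi(x))$, and so exhibit $P$ as $P\star\y$.

Suppose $G,G':\CP\lra\CX$ are cocontinuous and $\theta:G\y\Lra G'\y$.
The loose family $G'\kappa(x)\circ\theta_A$ is equivariant by \eqref{2cell}.
Since $G$ preserves $P\star\y$, there is a unique nullary $\bar\theta_P$ with
\begin{equation}\label{extend2cell}
\bar\theta_P\circ G\kappa(x)=G'\kappa(x)\circ\theta_A\ .
\end{equation}
Any 2-cell extending $\theta$ must satisfy this equation.
For $\psi$ in $\CP(P,Q)$, both $G'\psi\circ\bar\theta_P$ and $\bar\theta_Q\circ G\psi$ give $G'\kappa(\psi(x))\circ\theta_A$ on composition with $G\kappa(x)$, so $\bar\theta$ is a 2-cell.
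Putting $P=\y K$ and $x=1_K$ in \eqref{extend2cell} gives $\bar\theta_{\y K}=\theta_K$.
This proves full faithfulness.

Given $T$, choose a colimit $\lambda^P:P\lra\CX(T-,GP)$ for each $P$ in $\CP$.
By \cite[Proposition 16]{Street}, we may take $G\y K=TK$ and $\lambda^{\y K}=T$.
The family $\lambda^Q(\psi(x))$ is tight and equivariant, so there is a unique morphism $G:\CP(P,Q)\lra\CX(GP,GQ)$ with
$$G\psi\circ\lambda^P(x)=\lambda^Q(\psi(x))\ .$$
Uniqueness in \eqref{colimit} shows that $G$ preserves composition and identities, and that $G\y=T$.

It remains to see that $G$ is cocontinuous.
Put $NY=\CX(T-,Y)$.
We have isomorphisms $\CX(GP,Y)\cong\CP(P,NY)$ taking $h$ to $\tilde h$, where $\tilde h(x)=h\circ\lambda^P(x)$.
They take $h\circ G\psi$ to $\tilde h\circ\psi$.
So, for any cocone $\sigma:J\lra\CP(S-,R)$ on $S:\CB\lra\CP$, they identify the two comparison morphisms
$$\CX(GR,Y)\lra\hat{\CB}(J,\CX(GS-,Y))\ ,\qquad \CP(R,NY)\lra\hat{\CB}(J,\CP(S-,NY))\ .$$
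If $\sigma$ is a colimit then the second is invertible, since $NY$ is in $\CP$.
\end{proof}

\section{Normalizing the base}\label{Norm}

From now on $\CV$ is a {\em base}: a complete, cocomplete, locally small left skew-monoidal category in which each $-\ox W$ has a right adjoint $[W,-]$.
The constraints are
$$a:(U\ox J)\ox Q\lra U\ox(J\ox Q)\ ,\qquad \ell:I\ox U\lra U\ ,\qquad r:U\lra U\ox I\ .$$
A base is skew-closed by \cite[Section 8]{Street}.
Tight multimaps are now morphisms out of left-bracketed tensor products; for example, $a$ is $u\ox(x\ox q)$.
Each $0\ox W$ is initial, where $0$ is the initial object, but $U\ox 0$ need not be.

For an object $U$ and a presheaf $P$ on $\CA$, there is a presheaf $U\ox P$ with values $U\ox PA$ and action $(u\ox x)\cdot f=u\ox(x\cdot f)$.
We have
\begin{equation}\label{copower}
\CV(U,\hat{\CA}(P,Q))\cong\Psh(U\ox P,Q)\ .
\end{equation}

The presheaves on the unit $\CV$-category $\CI$ are the algebras for the cocontinuous monad $-\ox I$.
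Call them {\em $I$-modules}, and write $\CV^I$ for their category; its limits and colimits are formed as in $\CV$.
Lack and Street \cite[Section 8]{Warp} show that $\CV^I$ is skew-monoidal with unit $I$, and is {\em right normal}, meaning that its right unit constraint is invertible.
Its tensor product $J\wedge Q$ is the quotient of $J\ox Q$ by
$$(x\cdot e)\ox q=x\ox\ell(e,q)\ ,$$
where $e$ is a variable in $I$, and its constraints are induced by those of $\CV$.
The functor $-\wedge Q$ has right adjoint $\hat{\CI}(Q,-)$, where $e$ acts on this hom by composition with $j(e)$.
So $\CV^I$ is again a base.
The next lemma is proved for monoids in \cite{Warp}.

\begin{lemma}\label{normalization}
Enriched categories, functors, 2-cells, presheaves, presheaf categories and colimits are the same over $\CV$ as over $\CV^I$.
\end{lemma}
\begin{proof}
The values of a presheaf over $\CV$, and so the homs of a $\CV$-category, become $I$-modules on putting $x\cdot e=x\cdot j(e)$.
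The left unit law says $j(e)\circ f=\ell(e,f)$.
Hence
$$(x\cdot e)\cdot f=x\cdot\ell(e,f)\ ,\qquad x\cdot(f\cdot e)=(x\cdot f)\cdot e\ ,$$
and so actions and compositions descend to $I$-module morphisms out of $\wedge$.
Identities, effects on homs and presheaf morphisms preserve the $I$-actions.
So do the components $I\lra\CX(SA,TA)$ of a 2-cell, as one sees by putting $f=j(e)$ in \eqref{2cell}.
The axioms correspond because the quotient morphisms are epimorphic and remain so on tensoring on the right.
Conversely, over $\CV^I$, the right unit law forces the given $I$-action to be $x\cdot j(e)$.

The free $I$-module $U\ox I$ satisfies $(U\ox I)\wedge Q\cong U\ox Q$, since a tight multimap $\phi(u,e,q)$ descends to the quotient just when it equals $\phi(u,1,\ell(e,q))$.
By \eqref{copower}, the presheaf homs over $\CV^I$ therefore have those over $\CV$ as underlying objects, with the same evaluation.
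As $\CV^I\lra\CV$ reflects isomorphisms, the colimits agree.
\end{proof}

{\em In Sections~\ref{Tame} to \ref{PshColim} we assume that the base is right normal.}
Then $[I,Z]\cong Z$, the action of $I$ on any hom or presheaf is $r^{-1}$, and $\hat{\CI}$ is $\CV$ itself.

\section{Tame objects}\label{Tame}

An object $Z$ is {\em orthogonal} to a morphism $f$ when $\CV(f,Z)$ is bijective.
For a small ordinary diagram $D$ in $\CV$, write
$$k_{U,D}:\colim(U\ox D)\lra U\ox\colim D$$
for the canonical morphism.
Call $Z$ {\em tame} when it is orthogonal to all $a_{U,J,Q}\ox W$ and to all $k_{U,D}$.
By adjointness, this means that
\begin{itemize}
\item[(T1)] the morphisms $p:[J\ox Q,[W,Z]]\lra[J,[Q,[W,Z]]]$ induced by $a$ are all invertible, and
\item[(T2)] the functor $[-,Z]$ takes small colimits to limits.
\end{itemize}
Write $\CT$ for the full subcategory of tame objects; it is closed under limits.
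All objects are tame if and only if $a$ is invertible and each $U\ox-$ is cocontinuous.

If $Z$ is tame then (T1) with $W=I$ gives natural isomorphisms
\begin{equation}\label{curry}
[J\ox Q,Z]\cong[J,[Q,Z]]\ .
\end{equation}
It follows that each $[W,Z]$ is tame: use $[W',[W,Z]]\cong[W'\ox W,Z]$ for (T1), and $[-,[W,Z]]\cong[-\ox W,Z]$ for (T2).

Suppose $\CL$ is a full replete reflective subcategory of $\CV$, with unit $\eta:Q\lra\bar Q$.
Let $\CE$ be the class of morphisms to which all objects of $\CL$ are orthogonal.
Call $\CL$ {\em admissible} when its objects are tame and $\CE$ is closed under all the functors $U\ox-$ and $-\ox W$.
In that case $\CE$ contains all $\eta$, $a$ and $k$, and it is closed under composition and under colimits in the category of arrows.

We use standard facts about locally presentable categories from \cite[Chapter 1]{AR}, and the adjoint functor theorems \cite{CWM}.

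\begin{proposition}\label{admissible}
Suppose the right normal base $\CV$ is locally presentable.
\begin{itemize}
\item[(a)] Every small set of tame objects lies in an admissible subcategory.
\item[(b)] If $\CT$ is reflective then it is admissible.
\item[(c)] If each $U\ox-$ is accessible then $\CT$ is reflective.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\CS$ be a class of tame objects, and let $\CS_1$ consist of all $[W,Z]$ with $Z$ in $\CS$.
The objects of $\CS_1$ are tame.
Up to isomorphism, $\CS_1$ contains $\CS$ and is closed under each $[W,-]$.
Let $\CE$ be the class of $f$ for which $\CV(f,Z)$ and $[f,Z]$ are invertible for all $Z$ in $\CS_1$.
By adjointness and \eqref{curry}, $\CE$ is closed under tensoring on either side.

Take $Z$ in $\CS_1$.
By \eqref{curry}, the morphism $[k_{U,D},Z]$ is isomorphic to
$$[U,[\colim D,Z]]\lra\lim\,[U,[D,Z]]\ ,$$
which is invertible by (T2).
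The pentagon $(1\ox a)\,a\,(a\ox 1)=a\,a$ shows that $Z$ is orthogonal to each $U\ox a$, so $[a,Z]$ is invertible.
Hence $\CE$ contains all $k$ and $a$, and therefore all $a\ox W$.
So any object orthogonal to all of $\CE$ is tame.

For tame $Z$, the functor $\CV(U\ox-,Z)$ takes colimits to limits.
As $\CV$ is locally presentable, it is represented by an object $\langle U,Z\rangle$.
Let $\CS_2$ consist of the objects
\begin{equation}\label{cogenerators}
[W,Z]\quad\text{and}\quad\langle U,[W,Z]\rangle
\end{equation}
with $Z$ in $\CS$, and let $\CL$ be the closure of $\CS_2$ under small limits.
Then $\CE$ is precisely the class of morphisms to which all objects of $\CS_2$, or equally of $\CL$, are orthogonal.
So $\CS\subseteq\CL\subseteq\CT$, and $\CL$ is admissible if it is reflective.
Taking $\CS=\CT$ proves (b).

For (a), choose a small set of objects, containing $I$, of which every object is a colimit.
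The objects \eqref{cogenerators} take colimits in $U$ and in $W$ to limits, so we may confine $U$ and $W$ to that set without changing $\CL$.
Then $\CS_2$ is small.
It cogenerates $\CL$, because the objects admitting a monomorphism into a product of members of $\CS_2$ are closed under limits.
Also $\CL$ is complete, and it is well-powered since its inclusion preserves monomorphisms.
By the special adjoint functor theorem, $\CL$ is reflective.

For (c), suppose $\CV$ is locally $\lambda$-presentable.
Choose a regular $\mu\geq\lambda$ such that $U\ox-$ preserves $\mu$-filtered colimits for every $\lambda$-presentable $U$.
The same then holds for all $U$, since $\ox$ is cocontinuous in its first variable.
In the definition of tameness we may therefore take $U,J,Q,W$ to be $\mu$-presentable.
We may also take $D$ to be a $\mu$-small diagram of $\mu$-presentable objects.
For, a functor $\CV^{\mathrm{op}}\lra\mathrm{Set}$ which takes the colimits of these diagrams, and all $\mu$-filtered colimits, to limits is representable by Gabriel--Ulmer duality.
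So $\CT$ is defined by orthogonality to a small set of morphisms, and is reflective.
\end{proof}

\section{The homs of a cocomplete category}\label{Homs}

Let $\CX$ be a cocomplete $\CV$-category.
An object $X$ of $\CX$ is a $\CV$-functor $\CI\lra\CX$, and an object $Q$ of $\CV$ is a presheaf on $\CI$.
So we have a {\em copower} $Q\star X$, with cocone $\iota:Q\lra\CX(X,Q\star X)$ and
\begin{equation}\label{copowerhom}
\CX(Q\star X,Y)\cong[Q,\CX(X,Y)]\ .
\end{equation}

\begin{lemma}\label{zero}
If $Z=\CX(X,Y)$ is a hom of a cocomplete $\CV$-category then, for each $U$, there is exactly one morphism $U\ox 0\lra Z$.
\end{lemma}
\begin{proof}
Write $!$ for any morphism out of $0$, and $n,n'$ for variables in $0$.
Let $O$ be the colimit of the empty diagram, so that $\CX(O,Y)$ is terminal.
Composing $U\lra\CX(O,Y)$ with $!:0\lra\CX(X,O)$ gives one morphism $U\ox 0\lra Z$.

Suppose $\phi_1$ and $\phi_2$ are two such.
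Put $K=0\star X$, and write $\phi_i(u,n)=h_i(u)\circ{!}(n)$ with $h_i:U\lra\CX(K,Y)$.
Since $0\ox 0$ is initial, there is only one tight multimap $t(n,n')$ into $\CX(X,K)$.
It can therefore be written as a composite ${!}(n)\circ{!}(n')$ through $O$.
Then
$$h_i(u)\circ t(n,n')=(h_i(u)\circ{!}(n))\circ{!}(n')$$
is independent of $i$, because the bracketed term has values in the terminal object $\CX(O,Y)$.

Let $\CB$ have objects $1$ and $2$, with $\CB(i,i)=I$ and $\CB(1,2)=\CB(2,1)=0$.
Composition is $\ell$ when the left factor is $I$, and otherwise has initial domain.
Let $T:\CB\lra\CX$ take both objects to $X$, and let $J$ be the presheaf with both values $0$.
For $n'$ in $\CB(i',i)$ with $i'\neq i$, we have
$$\phi_i(u,n)\circ Tn'=h_i(u)\circ t(n,n')=h_{i'}(u)\circ t(n,n')=\phi_{i'}(u,n\cdot n')\ .$$
Equivariance for the homs $I$ is automatic.
So $(\phi_1,\phi_2)$ is equivariant, and \eqref{colimit} gives $\phi_i(u,n)=h(u)\circ\kappa_i(n)$ for a single $h$, where $\kappa$ is the cocone of $J\star T$.
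But $\kappa_1=\kappa_2={!}$.
\end{proof}

Suppose now that each $U\ox 0$ is initial.
Take two disjoint small sets, of {\em lower} and {\em upper} objects, and an object $H(b,c)$ of $\CV$ for each lower $b$ and upper $c$.
There is a {\em bipartite} $\CV$-category $\CB$ on their union with $\CB(b,c)=H(b,c)$, with every $\CB(d,d)$ equal to $I$, and with all other homs $0$.
Each composition is $\ell$ or $r^{-1}$ or has initial domain, and the axioms reduce to those of a skew-monoidal category.

A $\CV$-functor $T:\CB\lra\CX$ amounts to objects $Td$ and arbitrary morphisms $H(b,c)\lra\CX(Tb,Tc)$.
A presheaf $J$ amounts to objects $Jd$ and arbitrary morphisms $Jc\ox H(b,c)\lra Jb$.
Equivariance need only be checked for variables in the $H(b,c)$.

\begin{proposition}\label{tamehoms}
Suppose each $U\ox 0$ is initial in the right normal base $\CV$.
Then every hom of a cocomplete $\CV$-category is tame.
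\end{proposition}
\begin{proof}
Put $Z=\CX(X,Y)$.
By \eqref{copowerhom}, each $[W,Z]$ is again a hom of $\CX$.
So it suffices to show that $Z$ is orthogonal to each $a_{U,J,Q}$ and each $k_{U,D}$.

Take $\phi:(U\ox J)\ox Q\lra Z$.
Put $X'=Q\star X$ and $X''=J\star X'$, with cocones $\iota$ and $\iota'$.
Two applications of \eqref{colimit} give $\phi':U\ox J\lra\CX(X',Y)$ and $h:U\lra\CX(X'',Y)$ with
$$\phi(u,x,q)=\phi'(u,x)\circ\iota(q)=h(u)\circ(\iota'(x)\circ\iota(q))\ .$$
The bracketed term is a morphism $J\ox Q\lra\CX(X,X'')$.
So $\phi$ factors through $a$.

Suppose $\phi_1,\phi_2:U\ox(J\ox Q)\lra Z$ are two such factorizations.
Let $\CB$ be bipartite with lower objects $1,2$, one upper object $c$, and $H(i,c)=Q$.
Define $T$ by $Ti=X$ and $Tc=X'$, with effect $\iota$ on each $H(i,c)$.
Define a presheaf $J'$ by $J'c=J$ and $J'i=J\ox Q$, the action $J'c\ox H(i,c)\lra J'i$ being the identity.
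The equations $\phi_i\,a=\phi$ say exactly that $(\phi_1,\phi_2,\phi')$ is equivariant.
Hence $\phi_i(u,z)=h'(u)\circ\kappa_i(z)$ for a single $h'$, where $\kappa$ is the cocone of $J'\star T$.
Since $\kappa$ is a presheaf morphism, we have the tight equation
$$\kappa_i(x\ox q)=\kappa_c(x)\circ\iota(q)\ .$$
So $\kappa_1=\kappa_2$, and $\phi_1=\phi_2$.

For $k_{U,D}$, we must show that $\CV(U\ox-,Z)$ takes colimits to limits.
It suffices to treat coproducts and pushouts.
So suppose $D$ is discrete or a span, with colimit $\sigma_d:Dd\lra R$.
Regard the shape of $D$ as a bipartite $\CV$-category with all $H(b,c)=I$, whose only upper object is the apex of the span, if there is one.
Then $D$ is a presheaf on it.
Let $T$ be constant at $X$, with effect $j$ on each hom $I$, and let $\kappa$ be the cocone of $D\star T$.
The $\kappa_d$ form an ordinary cocone on $D$, so $\kappa_d=\bar\kappa\sigma_d$ for some $\bar\kappa:R\lra\CX(X,D\star T)$.
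An ordinary cocone $\phi_d:U\ox Dd\lra Z$ is an equivariant family, so $\phi_d(u,x)=h(u)\circ\bar\kappa(\sigma_d(x))$ for some $h$.
Thus it factors through $U\ox R$.

Suppose $\phi'_1,\phi'_2:U\ox R\lra Z$ are two such factorizations.
This time take lower objects $1,2$, take all the vertices $d$ of $D$ as upper objects, and put $H(i,d)=I$.
Let $T$ again be constant at $X$.
Put $J'd=Dd$ and $J'i=R$, with actions $\sigma_d\,r^{-1}$.
Then $\phi'_1$, $\phi'_2$ and the $\phi_d$ form an equivariant family.
The cocone $\kappa'$ of $J'\star T$ satisfies $\kappa'_1\sigma_d=\kappa'_d=\kappa'_2\sigma_d$ for all $d$.
So $\kappa'_1=\kappa'_2$, and $\phi'_1=\phi'_2$ as before.
\end{proof}

\section{Colimits of presheaves}\label{PshColim}

Write $\hat{\CA}_{\CL}$ for the full sub-$\CV$-category of $\hat{\CA}$ consisting of the presheaves with values in $\CL$.

\begin{proposition}\label{cocomplete}
If $\CL$ is an admissible subcategory of a right normal base $\CV$ and $\CA$ is a small $\CV$-category, then $\hat{\CA}_{\CL}$ is cocomplete.
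\end{proposition}
\begin{proof}
Let $Q$ be in $\hat{\CA}_{\CL}$.
If a presheaf morphism $\theta:P\lra P'$ has components in $\CE$, then
\begin{equation}\label{local}
\Psh(\theta,Q):\Psh(P',Q)\lra\Psh(P,Q)\quad\text{is bijective.}
\end{equation}
Indeed, the components of a morphism $P\lra Q$ extend uniquely along the $\theta_A$, and the extensions preserve the actions because each $\theta_A\ox 1$ is in $\CE$.

For any presheaf $P$, the reflections $\overline{PA}$ form a presheaf $\bar P$ in such a way that $\eta:P\lra\bar P$ is a presheaf morphism.
The action is obtained by extension along $\eta\ox 1$, and the axioms can be checked after composition with $(\eta\ox 1)\ox 1$ and $\eta$.

Take $S:\CB\lra\hat{\CA}_{\CL}$, with $\CB$ small, and a presheaf $J$ on $\CB$.
Write $S(A,B)$ for $(SB)A$.
For each $A$, let $D_A$ be the diagram consisting of the spans
$$JB'\ox S(A,B')\longleftarrow(JB\ox\CB(B',B))\ox S(A,B')\lra JB\ox S(A,B)\ ,$$
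with legs $(x\cdot f)\ox s$ and $x\ox Sf(s)$, where each vertex $JB\ox S(A,B)$ occurs only once.
Put $(J\odot S)A=\colim D_A$, and write $x*s$ for the coprojections.
Since tensoring on the right preserves colimits, the formula $(x*s)\cdot g=x*(s\cdot g)$ makes $J\odot S$ a presheaf on $\CA$.
We have
\begin{equation}\label{tensorhom}
\Psh(J\odot S,Q)\cong\Psh(J,\hat{\CA}(S-,Q))\ ,
\end{equation}
since both sides consist of the tight families $\phi(x,s)$ which are equivariant in $s$ and satisfy $\phi(x\cdot f,s)=\phi(x,Sf(s))$.

Let $D'_A$ be the corresponding diagram for $U\ox J$.
There is a natural transformation $D'_A\lra U\ox D_A$ with components $u\ox(x\ox s)$ and $u\ox((x\ox f)\ox s)$.
These are $a$ and $a\,(a\ox 1)$, which lie in $\CE$.
Its colimit followed by $k_{U,D_A}$ is therefore in $\CE$.
This composite is the $A$-component of a presheaf morphism
$$\gamma:(U\ox J)\odot S\lra U\ox(J\odot S)\ ,\qquad \gamma((u\ox x)*s)=u\ox(x*s)\ .$$

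Put $R=\overline{J\odot S}$, and define a cocone by $\kappa(x)(s)=\eta(x*s)$.
Using \eqref{copower}, then \eqref{local} for $U\ox\eta$ and for $\gamma$, then \eqref{tensorhom}, we obtain
\begin{align*}
\CV(U,\hat{\CA}(R,Q))&\cong\Psh(U\ox R,Q)\cong\Psh(U\ox(J\odot S),Q)\\
&\cong\Psh((U\ox J)\odot S,Q)\cong\Psh(U\ox J,\hat{\CA}(S-,Q))\ .
\end{align*}
The composite takes $h$ to $h(u)\circ\kappa(x)$.
So $\kappa$ exhibits $R$ as $J\star S$ in $\hat{\CA}_{\CL}$.
\end{proof}

\section{When presheaves are the free cocompletion}\label{When}

We return to a base which need not be right normal.

\begin{theorem}\label{criterion}
For any base $\CV$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\y:\CA\lra\hat{\CA}$ is a free cocompletion for every small $\CV$-category $\CA$;
\item[(ii)] $\hat{\CI}$ is cocomplete;
\item[(iii)] every $\CV$-category with two objects admits a fully faithful $\CV$-functor into a cocomplete $\CV$-category;
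\item[(iv)] the associativity constraint of $\CV^I$ is invertible and its tensor product is cocontinuous in each variable.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{normalization}, we may assume $\CV$ is right normal.
Clearly (i) implies (ii), and (i) implies (iii) by the strong Yoneda lemma.

Each object $Z$ is isomorphic to the hom $[I,Z]$ of $\hat{\CI}=\CV$, and so to a hom of a $\CV$-category with two objects.
Under either (ii) or (iii), therefore, each $Z$ is isomorphic to a hom of some cocomplete $\CV$-category.
By Lemma~\ref{zero}, each $U\ox 0$ is initial.
By Proposition~\ref{tamehoms}, every object is tame, which is (iv).

If (iv) holds then $\CV$ is an admissible subcategory of itself.
So (i) follows from Proposition~\ref{cocomplete} and Theorem~\ref{universal}.
\end{proof}

\begin{example}
Let $H$ be a bialgebra over a field.
Vector spaces form a base with tensor product $U\ox H\ox Q$ (the usual tensor product of three spaces), unit the field, and associativity constraint
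$$u\ox g\ox x\ox h\ox q\longmapsto u\ox gh_{(1)}\ox x\ox h_{(2)}\ox q\ ;$$
see \cite{Szl2012}.
This is invertible only when $H$ is a Hopf algebra.
However, $\CV^I$ is the usual monoidal category of right $H$-modules, so the conditions of the theorem hold for every $H$.
\end{example}

\begin{example}
Condition (iv) does not force $\CV^I$ to be monoidal.
It holds for the right normal base $\mathrm{Set}\times\mathrm{Set}$ with
$$(U_0,U_1)\ox(Q_0,Q_1)=(U_0\times Q_0,U_1\times Q_0)$$
and unit $(1,\varnothing)$, in which $\ell$ is not invertible.
\end{example}

\section{The free cocompletion in general}\label{General}

For any base $\CV$, we take $\CT$ to be the category of tame objects of $\CV^I$.
Homs of $\CV$-categories and values of presheaves are regarded as $I$-modules by Lemma~\ref{normalization}.

\begin{theorem}\label{general}
Suppose $\CV$ is a locally presentable base in which each $U\ox 0$ is initial.
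\begin{itemize}
\item[(a)] A small $\CV$-category admits a fully faithful $\CV$-functor into a cocomplete $\CV$-category if and only if its homs are tame.
\item[(b)] Every small $\CV$-category has a free cocompletion if and only if $\CT$ is reflective in $\CV^I$.
This is so whenever each $U\ox-$ is accessible.
\item[(c)] When $\CT$ is reflective, the free cocompletion of $\CA$ is $E:\CA\lra\hat{\CA}_{\CT}$, where $E$ takes $K$ to the reflection of $\y K$.
The effect of $E$ on $\CA(A,B)$ is, up to isomorphism, the reflection of that hom into $\CT$.
\end{itemize}
\end{theorem}
\begin{proof}
The category $\CV^I$ is locally presentable.
The functor $J\wedge-$ is a coequalizer of two transformations $(J\ox I)\ox-\lra J\ox-$, so it inherits accessibility and preservation of $0$.
We may therefore assume $\CV$ is right normal.

Necessity in (a) is Proposition~\ref{tamehoms}.
Conversely, if the homs of $\CA$ are tame, Proposition~\ref{admissible}(a) places them in an admissible $\CL$.
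Then the fully faithful $\y$ lands in $\hat{\CA}_{\CL}$, which is cocomplete by Proposition~\ref{cocomplete}.

Suppose $\CT$ is reflective, and so admissible.
Let $\bar{\CA}$ have the objects of $\CA$ and the homs $\overline{\CA(A,B)}$.
Its identities are $\eta j$, and its composition is obtained by extension along $\eta\ox\eta$.
Since $\CE$ is closed under tensoring and composition, every tensor product of instances of $\eta$ and identities is in $\CE$.
So equations between multimaps with tame codomain can be checked after substituting $\eta$ in any of the variables.
This shows that $\bar{\CA}$ is a $\CV$-category and that $\eta:\CA\lra\bar{\CA}$ is a $\CV$-functor.
It also shows that restriction along $\eta$ is bijective on each of the following:
\begin{itemize}
\item $\CV$-functors into any $\CX$ with tame homs, and 2-cells between them;
\item presheaves with tame values, and equivariant families between them.
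\end{itemize}
In particular, $\hat{\CA}_{\CT}$ is identified with the $\CV$-category $\CP$ of presheaves on $\bar{\CA}$ with tame values.
This is cocomplete by Proposition~\ref{cocomplete}, and it contains the representables of $\bar{\CA}$.
If $\CX$ is cocomplete then its homs are tame by Proposition~\ref{tamehoms}, so each $\CX(T-,Y)$ lies in $\CP$.
Theorem~\ref{universal} now shows that the composite
$$E:\CA\stackrel{\eta}\lra\bar{\CA}\stackrel{\y}\lra\CP$$
is a free cocompletion.
As $\y$ is fully faithful, this proves (c) and sufficiency in (b).
The last sentence of (b) is Proposition~\ref{admissible}(c).

Finally, suppose free cocompletions exist.
Given an object $Q$, let $\CB$ be bipartite with one lower object $b$, one upper object $c$, and $H(b,c)=Q$.
Let $E:\CB\lra\CF$ be a free cocompletion.
The codomain of
$$E_{b,c}:Q\lra\CF(Eb,Ec)$$
is tame.
Take any $g:Q\lra Z$ with $Z$ tame, and choose an admissible $\CL$ containing $Z$.
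The $\CV$-category $\hat{\CI}_{\CL}$ is cocomplete and has the hom $[\bar I,Z]\cong[I,Z]\cong Z$.
So $g$ defines a $\CV$-functor $\CB\lra\hat{\CI}_{\CL}$.
This factors through $E$, whence $g$ factors through $E_{b,c}$.
Thus $E_{b,c}$ is a solution set for $Q$.
Since $\CT$ is closed under limits, it is reflective by the general adjoint functor theorem.
\end{proof}

\begin{remark}\label{vopenka}
The hypotheses on $U\ox-$ in the theorem all hold when these functors are cocontinuous, as is assumed in \cite[Remark 17]{Street}.
Under the weak Vop\v{e}nka principle, every full subcategory of a locally presentable category closed under limits is reflective \cite[Theorem 6.22]{AR}.
In that case (b) gives free cocompletions without any accessibility assumption.
We have not decided whether this can be proved in ZFC.
\end{remark}

\begin{example}\label{chain}
Let $\CV$ be the chain $0<s<t<1$, with unit $1$, with $0$ absorbing on both sides, and with
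$$t\ox t=t\ox s=s\ ,\qquad s\ox t=s\ox s=0\ .$$
This tensor product preserves joins in each variable.
If one of $U,J,Q$ is $1$ then $(U\ox J)\ox Q=U\ox(J\ox Q)$.
Otherwise the left side is $0$ and the right side is at most $s$, with the value $s$ attained at $U=J=Q=t$.
So $\CV$ is a left and right normal base with tame objects $s$, $t$ and $1$.
A small $\CV$-category embeds in a cocomplete one just when none of its homs is $0$.

This $\CV$ satisfies the hypotheses of \cite[Remark 17]{Street}, yet the colimit $t\star t$ does not exist in it.
For, the vertex $K$ of a cocone satisfies $s=t\ox t\leq K$, so that $[K,0]\leq[s,0]=s$, whereas $[t,[t,0]]=[t,s]=t$.
\end{example}

\begin{example}
Let $\CV$ be the category of sets with an associative, commutative, idempotent binary operation.
Give it the structure from \cite[Section 2]{Campbell}: $U\ox Q$ is the coproduct of one copy of $U$ for each element of $Q$, and $[Q,Z]$ consists of all functions, with the pointwise operation.
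The unit has one element.
This base is right normal and satisfies all the hypotheses of Theorem~\ref{general}.

The $\CV$-category $\CV$ has all copowers: $J\star Q$ is the product $J\times Q$, the cocone being a homomorphism by idempotence.
Yet $a$ is not invertible, since $a_{I,I,Q}$ for two-element $Q$ goes from the free algebra on two generators to that on three.
So copowers alone would not suffice in Proposition~\ref{tamehoms}.

As $I+I$ has three elements, (T2) requires a projection $Z^3\lra Z^2$ to be bijective.
So a tame object has at most one element; conversely, $0$ and $I$ are clearly tame.
Thus cocomplete $\CV$-categories are preorders.
The free cocompletion of $\CA$ is the lattice of down-sets for the preorder in which $A\leq B$ when $\CA(A,B)$ is nonempty.
\end{example}

We end by showing that Theorem~\ref{general} fails without its hypothesis on $U\ox 0$.

\begin{example}\label{quaternions}
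Let $\mathbb H$ be the real algebra of quaternions.
The category $\CV$ has two types of object: real vector spaces, called {\em plain}, and left $\mathbb H$-modules.
A morphism out of a plain object is any $\mathbb R$-linear map; a morphism between modules is an $\mathbb H$-linear map; and there are no morphisms from modules to plain objects.
This category is locally finitely presentable: its objects are the models of an essentially algebraic theory in which the action is defined when a certain proposition holds.
The plain zero space is initial and the zero module is terminal.

Let $U\ox Q$ be $U\ox_{\mathbb R}Q$ with the type, and action if any, of $U$.
Let $[Q,Z]$ be $\mathrm{Hom}_{\mathbb R}(Q,Z)$ with the type and action of $Z$.
With unit the plain $\mathbb R$ and the usual constraints, $\CV$ is a right normal base whose tensor product preserves filtered colimits.
So $\CT$ is reflective by Proposition~\ref{admissible}(c).
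However, $U\ox 0$ is not initial when $U$ is a module.

Let $\CX$ have as objects the $\mathbb H$-bimodules over $\mathbb R$.
Let $\CX(X,Y)$ consist of the right-linear maps, made into a left module using $Y$.
We claim $\CX$ is cocomplete.
Given $T:\CB\lra\CX$ and a weight $J$, form the usual $\mathbb R$-linear weighted colimit $K$ in right $\mathbb H$-modules.
Because of the morphisms $JB\ox\CB(B',B)\lra JB'$, all the $JB$ have the same type.
If they are modules, $K$ inherits a left action for which the cocone is $\mathbb H$-linear.
If they are plain, or if $\CB$ is empty, give $K$ any left action, for instance by choosing a basis.
In either case the comparison $\CX(K,Y)\lra\hat{\CB}(J,\CX(T-,Y))$ is a bijective morphism of modules, which proves the claim.

A nonzero hom $Z$ of $\CX$ fails (T2), since the coproduct of the plain $\mathbb R$ and the zero module is $\mathbb H$, and $[\mathbb H,Z]\lra[\mathbb R,Z]$ is not injective.
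So part (a) of Theorem~\ref{general} fails for $\CV$.

Part (b) fails too, because $\CI$ has no free cocompletion.
Suppose $E:\CI\lra\CF$ were one, picking out the object $X$.
Let $O$ be the empty colimit in $\CF$.
Then $\CF(O,X)$ is the zero module, so the composition $\CF(O,X)\ox\CF(X,O)\lra\CF(X,X)$ forces $\CF(X,X)$ to be a module.
Take a cocontinuous $G:\CF\lra\CX$ with $GX$ nonzero.
Its effect on $\CF(X,X)$ is $\mathbb H$-linear, so it takes $h1_X$ to left multiplication by $h$, for each quaternion $h$.
The component at $X$ of any 2-cell $G\Lra G$ therefore commutes with all these multiplications.
Left multiplication by $\mathbf i$ does not, although it is a 2-cell $GE\Lra GE$.
So composition with $E$ is not full.
This argument applies equally if the definition of free cocompletion asks only for essential surjectivity.
\end{example}

\end{document}
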